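\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}

\title{An iterative algorithm for densest $k$-subgraph that reaches the log-density ratio in $O(\log\log n)$ rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known algorithm for the densest $k$-subgraph problem, from 2010, has approximation ratio $n^{1/4+\epsilon}$ in time $n^{O(1/\epsilon)}$, and ratio $O(n^{1/4})$ in time $n^{O(\log n)}$. We give a deterministic algorithm with ratio $O(n^{1/4+\epsilon})$ in time $n^{O(\log(1/\epsilon))}$, and so with ratio $O(n^{1/4})$ in time $n^{O(\log\log n)}$. For $k\le\sqrt n$ it reaches any fixed positive multiple of $n^{1/4}$ in polynomial time. The method adapts to worst-case graphs the squaring iteration that Ding and Li introduced for matching Gaussian matrices.
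\end{abstract}

\section{Introduction}

This paper concerns the densest $k$-subgraph problem. The input is a simple graph $G=(V,E)$ on $n$ vertices and an integer $2\le k\le n$. Write $e(R)$ for the number of edges inside $R\subset V$, and let $\OPT=\max_{|R|=k}e(R)$. An algorithm has \emph{ratio} $\alpha$ if it always returns a $k$-set $R$ with $e(R)\ge\OPT/\alpha$. All logarithms are to base $2$.

\begin{Theorem}\label{thm-main}
There is an absolute constant $C$ such that, for every integer $1\le\ell\le n$ and every $\epsilon\in(0,\frac12]$, there are deterministic algorithms with the following guarantees.
\begin{enumerate}
\item[(i)] For every $k$: ratio $C(n/\ell)^{1/4}n^{\epsilon}$ in time $n^{C\ell\log(1/\epsilon)}$.
\item[(ii)] For every $k\le\sqrt{\ell n}$: ratio $C(n/\ell)^{1/4}$ in time $n^{C\ell}$.
\end{enumerate}
In particular, $\ell=1$ and $\epsilon=1/\log n$ give ratio $O(n^{1/4})$ in time $n^{O(\log\log n)}$.
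\end{Theorem}

Part (i) rests on a bound that depends on $k$. For $\ell=1$ and $k=n^\beta$, its main factor is the \emph{log-density ratio} $n^{\beta(1-\beta)}$.

\begin{Theorem}\label{thm-beta}
Let $1\le\ell<k$ be an integer, let $\epsilon\in(0,\frac12]$, and define $\beta\in(0,1]$ by $k/\ell=(n/\ell)^\beta$. There is a deterministic algorithm with ratio $2^{C/\beta}(n/\ell)^{\beta(1-\beta)}n^\epsilon$ and running time $n^{C\ell(1/\beta+\log(1/\epsilon))}$, where $C$ is an absolute constant.
\end{Theorem}

\subsection{Backgrounds and related works}

Following Kortsarz and Peleg \cite{KP93}, Feige, Kortsarz and Peleg \cite{FKP01} obtained a ratio slightly below $n^{1/3}$. The closest work to ours is that of Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and Vijayaraghavan \cite{BCCFV10}. They proved ratio $n^{1/4+\epsilon}$ in time $n^{O(1/\epsilon)}$, ratio $O(n^{1/4})$ in time $n^{O(\log n)}$, and ratio $O(n^{1/4-\epsilon})$ in time $2^{n^{O(\epsilon)}}$. Their algorithm approximates $\beta$ by a rational number, builds a caterpillar from it, and guesses the image of every leaf. A finer approximation requires more leaves, which explains the running time. We know of no later improvement of their ratio or of their first two time bounds.

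On the side of hardness, Khot \cite{Khot06} ruled out an approximation scheme unless NP has randomized subexponential algorithms. Manurangsi \cite{Man17} ruled out ratio $n^{1/(\log\log n)^{c}}$ in polynomial time under the exponential time hypothesis. The exponent $1/4$ is conjectured to be optimal for polynomial time. Evidence comes from lower bounds for Sherali--Adams relaxations \cite{BCGVZ12,CM18}, sum-of-squares relaxations \cite{JPRX23} and low-degree polynomials \cite{DMW23}. If the conjecture is true, what remains on the algorithmic side is the cost of reaching this exponent.

Our main idea comes from random graph matching. Ding and Li \cite{DL22} match two correlated Gaussian matrices by guessing a few seeds and then iterating. Up to constants, each round squares both the number $K$ of features and the correlation $\varepsilon$ of one feature. Single features become weaker, but $K\varepsilon^2$ is squared. A large initial constant therefore pays for the losses of all rounds and grows doubly exponentially. This iteration has since been extended to sparser graphs \cite{DL23} and to corrupted inputs \cite{Li24}. Those analyses all use the randomness of the input.

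\subsection{Our contributions}

\begin{itemize}
\item The exponent of the running time drops from $O(1/\epsilon)$ to $O(\log(1/\epsilon))$. At ratio $O(n^{1/4})$ it drops from $O(\log n)$ to $O(\log\log n)$. The same holds for the log-density ratio at every fixed $\beta$, rational or not.
\item For $k\le\sqrt n$, the factor $n^\epsilon$ is removed in polynomial time. When $k=n^\beta$ with $\beta<1/2$ fixed, this already follows from \cite{BCCFV10}. The new point is that one polynomial serves all $k\le\sqrt n$, including $k=n^{1/2-o(1)}$.
\item We show that the squaring iteration can run without randomness in the input. Its place is taken by a dichotomy: a small set that the algorithm can name either leads to a dense subgraph, or meets few edges of every induced subgraph (Lemma~\ref{lem-test}).
\end{itemize}

Several ingredients are borrowed. Reducing to subgraphs with $O(k)$ vertices and removing vertices of high degree are standard \cite{FKP01,BCCFV10}. Lemma~\ref{lem-spread} is a variant of the local step of \cite{BCCFV10}. Passing to neighborhoods of random vertices is in the spirit of dependent random choice \cite{FS11}. Guessing $\ell$ vertices in place of one is used in \cite{BCCFV10}, and earlier for planted cliques in \cite{AKS98}; see \cite{KM26} for recent progress on the latter problem.

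\subsection{Discussions and perspectives}

\underline{Polynomial time for every $k$.} We do not obtain ratio $O(n^{1/4})$ in polynomial time for all $k$. For $k=n^{1/2+\delta}$, Theorem~\ref{thm-beta} with $\ell=1$ and $\epsilon=\delta^2$ gives this ratio in time $n^{O(\log(1/\delta))}$. So the case left open is $k=n^{1/2+o(1)}$ with $k/\sqrt n\to\infty$. In \cite{DL22} the seeds are guessed only once. We guess new seeds in every round, and we do not know how to reuse them on a worst-case graph.

\underline{Other log-density algorithms.} Caterpillar-based algorithms are also known for the smallest $m$-edge subgraph problem \cite{CDK12} and the minimum $k$-union problem \cite{CDM17}. It would be interesting to know whether squaring speeds them up as well.

\subsection{Notations}

We identify $V$ with $\{1,\dots,n\}$. We write $N(v)$ for the neighborhood of $v$, $G[F]$ for an induced subgraph, and $\mathbf 1_S$ for an indicator vector. An edge \emph{meets} $S$ if it has an endpoint in $S$. For $w\in\mathbb R^V$ we put $w(S)=\sum_{v\in S}w(v)$. Inequalities and the operation $\min(1,\cdot)$ act entrywise on vectors and matrices.

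If $\ell\ge k$, exhaustive search proves Theorem~\ref{thm-main}. So from now on $\ell<k$, and we put
\[
\nu=n/\ell,\qquad \kappa=k/\ell=\nu^\beta,\qquad J=\lceil\log n\rceil+1 .
\]
Note that $(\nu/\kappa)^\beta=\kappa^{1-\beta}=\nu^{\beta(1-\beta)}\le\nu^{1/4}$.

\section{An iterative approximation algorithm}

We begin with a heuristic, taking $\ell=1$ and ignoring constants. Think of $G$ as having edge density $1/k$, with a hidden part of density $p=Lk^{-\beta}$. Here $L$ is the margin above the log-density ratio. Suppose that we hold a set $U$, called a \emph{container}, in which degrees are about $D$ and hidden degrees are about $g$. A ball of radius $i$ in $G[U]$ around a hidden vertex should have $D^i$ vertices, of which $g^i$ are hidden. If a union of two such balls becomes the next container, then
\[
D'=D^i/k,\qquad g'=p\,g^i,\qquad g'/(D')^\beta=L\,\big(g/D^\beta\big)^i .
\]
So for $i\ge2$ the advantage $g/D^\beta$ is at least squared. With $i=2$, $\beta=\frac12$, $K=D$ and $\varepsilon=g/D$, this has the form of the recursion in \cite{DL22}.

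The balls must be grown inside the current container. A caterpillar takes each step in the original graph, and gains only a factor $L$ per step.

\subsection{Preprocessing}

Let $\rho\ge1$ be an integer. A \emph{spot} is a nonempty set of at most $2k$ vertices that induces minimum degree at least $\rho$. It is enough to be able to find spots.

\begin{Lemma}\label{lem-reduction}
Let $\Lambda\ge1$. Suppose that a procedure, given $\rho$ and a graph on $V$, returns a spot or fails, and that it returns a spot whenever some set of at most $k$ vertices spans at least $\rho\Lambda k$ edges. Then ratio $32\Lambda$ is achieved with at most $k^2$ calls and polynomial extra time.
\end{Lemma}

\begin{proof}
For each $\rho\in\{1,\dots,k\}$ do the following, starting from $R=\emptyset$. While $|R|<k$, call the procedure on $G$ with the edges inside $R$ deleted. Add the returned spot to $R$, and stop if the call fails. Each spot enlarges $R$, and the inequality $e(R)\ge\rho|R|/2$ is preserved. At the end $|R|<3k$. Bring $R$ to size $k$, either by adding arbitrary vertices or by repeatedly deleting a vertex of minimum degree.

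Form one more candidate from the endpoints of any $\min(\lfloor k/2\rfloor,|E|)$ edges, padded to size $k$. Return the best candidate.

If $\OPT<2\Lambda k$, the extra candidate has at least $\min(k/3,\OPT)\ge\OPT/(6\Lambda)$ edges. Otherwise consider $\rho=\lfloor\OPT/(2\Lambda k)\rfloor\ge\OPT/(4\Lambda k)$. If a call fails, then fewer than $\OPT/2$ edges of an optimal set remain undeleted. Hence $e(R)\ge\OPT/2$, while $|R|<k$. If no call fails, the loop ends with $k\le|R|<3k$. Deleting vertices of minimum degree then leaves at least
\[
\frac{\rho|R|}{2}\cdot\frac{k(k-1)}{|R|(|R|-1)}\ge\frac{\rho k}{8}\ge\frac{\OPT}{32\Lambda}
\]
edges.
\end{proof}

From now on $\rho$ is fixed, and $G$ is the graph in which we look for a spot.

\subsection{Testing a small set}

To \emph{test} a set $S$ with $|S|\le k$, start from $\bar S=S$. While some vertex outside $\bar S$ has at least $2\rho$ neighbors in $\bar S$, add one such vertex, making at most $k$ additions in total. Then repeatedly delete vertices of degree less than $\rho$ from $G[\bar S]$. If any vertices remain, they form a spot. Otherwise the test \emph{fails}.

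\begin{Lemma}\label{lem-test}
If the test of $S$ fails, then
\begin{equation}\label{eq-sparse}
\text{for every }F\subset V,\text{ at most }2\rho|F|\text{ edges of }G[F]\text{ meet }S .
\end{equation}
\end{Lemma}

\begin{proof}
The order of deletion shows that $e(F)<\rho|F|$ for every nonempty $F\subset\bar S$. If $k$ additions had been made, we would have $e(\bar S)\ge2\rho k\ge\rho|\bar S|$. So fewer were made, and every vertex outside $\bar S$ has fewer than $2\rho$ neighbors in $\bar S$. An edge of $G[F]$ that meets $S$ either lies inside $F\cap\bar S$ or joins $\bar S$ to $F\setminus\bar S$. The number of such edges is at most $\rho|F\cap\bar S|+2\rho|F\setminus\bar S|$.
\end{proof}

\subsection{On the rounding}

Our balls will be vectors $w\in[0,1]^V$. We turn them into sets by systematic sampling \cite{Madow49}. Let $\sigma_v=w(1)+\dots+w(v)$ and $\sigma_0=0$. The \emph{roundings} of $w$ are the sets
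\[
Z_\tau=\{v:[\sigma_{v-1},\sigma_v)\cap(\tau+\mathbb Z)\ne\emptyset\},\qquad\tau\in[0,1).
\]
A \emph{random rounding} is $Z_\tau$ with $\tau$ uniform.

\begin{Proposition}\label{prop-round}
The vector $w$ has at most $n+1$ roundings, each of size at most $\lceil\|w\|_1\rceil$. A random rounding contains $v$ with probability $w(v)$.
\end{Proposition}

\begin{proof}
The set $Z_\tau$ changes only when $\tau$ passes the fractional part of some $\sigma_v$. The interval $[0,\sigma_n)$ contains at most $\lceil\sigma_n\rceil$ points of $\tau+\mathbb Z$. The last claim holds because $[\sigma_{v-1},\sigma_v)$ has length $w(v)\le1$.
\end{proof}

To \emph{test a vector} $w$ means to test every rounding of
\[
\hat w=\frac{k}{\max(k,\|w\|_1)}\,w .
\]
All these sets have at most $k$ vertices.

\subsection{Initialization and iteration}

The algorithm explores a tree of containers. The root, at depth $0$, is $V$. A container $U$ is processed in three steps.

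First, let $T$ consist of the $\min(k,|U|)$ vertices of largest degree in $G[U]$, with ties broken by index. We test $T$. Let $A$ be the adjacency matrix of $G[U\setminus T]$, padded with zeros to size $n\times n$.

Second, a \emph{seed list} is a sequence $\bu=(u_1,\dots,u_q)$ of vertices with $1\le q\le\ell$, where repetitions are allowed. For every seed list and every $0\le j\le J$, we test the vector
\begin{equation}\label{eq-ball}
w^{\bu}_j=\min\Big(1,\ (A/\rho)^j\sum_{a=1}^q\mathbf 1_{\{u_a\}}\Big).
\end{equation}

Third, the \emph{children} of $U$ are all sets $Z\cup Z'$, where $Z$ is a rounding of $w_j^{\bu}$ and $Z'$ is a rounding of $w_j^{\bu'}$. Here $j$, $\bu$ and $\bu'$ range over all choices.

\subsection{Finishing}

We process all containers of depth at most $t^*$, and stop as soon as a test returns a spot. The following theorem gives the depth required.

\begin{Theorem}\label{thm-search}
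Suppose that some set of at most $k$ vertices spans at least $\rho\Lambda k$ edges. Then Algorithm~\ref{alg} returns a spot in each of the following cases.
\begin{enumerate}
\item[(a)] $\Lambda=2^{14+8r}n^\epsilon\kappa^{1-\beta}$ and $t^*=r+\lceil\log(1/\epsilon)\rceil$, where $r=\lceil2/\beta\rceil$.
\item[(b)] $\kappa\le\sqrt\nu$, $\Lambda=2^9\nu^{1/4}$ and $t^*=1$.
\end{enumerate}
\end{Theorem}

\subsection{Formal description of the algorithm}

\begin{algorithm}[H]
\caption{Search for a spot}\label{alg}
\begin{algorithmic}[1]
\STATE Input: $G$, $k$, $\rho$, $\ell$, $t^*$. Set $\mathcal U_0=\{V\}$ and $\mathcal U_t=\emptyset$ for $t\ge1$.
\FOR{$t=0,\dots,t^*$ and each $U\in\mathcal U_t$}
\STATE Compute $T$, $A$ and all vectors $w_j^{\bu}$ in \eqref{eq-ball}.
\STATE Test $T$ and every $w_j^{\bu}$. If a test finds a spot, return it.
\STATE If $t<t^*$, add all children of $U$ to $\mathcal U_{t+1}$.
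\ENDFOR
\RETURN FAIL.
\end{algorithmic}
\end{algorithm}

\subsection{Running time analysis}

\begin{Proposition}\label{prop-time}
Algorithm~\ref{alg} runs in time $n^{O(\ell(t^*+1))}$.
\end{Proposition}

\begin{proof}
There are at most $2n^\ell$ seed lists. By Proposition~\ref{prop-round}, each container requires $n^{O(\ell)}$ tests and has $n^{O(\ell)}$ children. A test takes polynomial time. Since $\rho\le k$ in Lemma~\ref{lem-reduction}, all numbers that occur are rationals with $O(\log^2n)$ bits.
\end{proof}

Theorem~\ref{thm-beta} follows from Theorem~\ref{thm-search}(a), Lemma~\ref{lem-reduction} and Proposition~\ref{prop-time}. Theorem~\ref{thm-main}(ii) follows in the same way from Theorem~\ref{thm-search}(b), because $\kappa\le\sqrt\nu$ is equivalent to $k\le\sqrt{\ell n}$. For Theorem~\ref{thm-main}(i), use part (ii) when $k\le\sqrt{\ell n}$. Otherwise $\beta>\frac12$, and Theorem~\ref{thm-beta} applies.

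\section{Analysis of the algorithm}

This section proves Theorem~\ref{thm-search}. We assume throughout that Algorithm~\ref{alg} returns FAIL, and we derive a contradiction. Under this assumption, every container of depth at most $t^*$ is processed, and every tested set satisfies \eqref{eq-sparse}.

\subsection{Outline of proof}

We follow one branch of the tree, along which the container keeps a dense subset.

\begin{Definition}\label{def-adm}
Let $m,h,p>0$. A pair of sets $(U,F)$ with $F\subset U$ is \emph{$(m,h,p)$-admissible} if
\[
|U|\le m,\qquad |F|\le h,\qquad e(F)\ge\rho\,p\,h^2 .
\]
With these parameters we associate $D=4m/k$ and $g=ph/16$.
\end{Definition}

Suppose that $U$ is a processed container and $g\ge1$. Lemma~\ref{lem-prune} shows that degrees in $G[U\setminus T]$ are at most $\rho D$. It also provides a set $H\subset F\setminus T$ that induces minimum degree at least $8\rho g$. Lemma~\ref{lem-grow} shows that the mass of a ball on $H$ grows by a factor $g$ per step, as long as its total mass is at most $k$. These two facts give the inductive step.

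\begin{Proposition}\label{prop-step}
Let $U$ be a container of depth less than $t^*$, and let $(U,F)$ be $(m,h,p)$-admissible with $g\ge1$. Let $i$ be the least positive integer with $D^i>\kappa/16$. Then there are a child $U'$ of $U$ and a set $F'\subset H$ such that $(U',F')$ is $(4\ell D^i,\,4\ell g^i,\,p/256)$-admissible. The new associated parameters are
\begin{equation}\label{eq-rec}
D'=16D^i/\kappa,\qquad g'=2^{-10}\,\ell p\,g^i .
\end{equation}
\end{Proposition}

Iterating \eqref{eq-rec} will make $g$ at least $n$, which is impossible.

\subsection{A few inequalities}

\begin{Lemma}\label{lem-prune}
Let $U$ be a processed container, and let $(U,F)$ be $(m,h,p)$-admissible with $g\ge1$. Then every row sum of $A$ is at most $\rho D$. Moreover, there is a set $H\subset F\setminus T$ with $|H|>\ell$ that induces minimum degree at least $8\rho g$. In particular $D\ge8g\ge 8$.
\end{Lemma}

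\begin{proof}
Apply \eqref{eq-sparse} to the tested set $T$ and the subgraph $G[U]$. It shows that the degrees in $G[U]$ of the vertices of $T$ sum to at most $4\rho m$. If $U\setminus T$ is nonempty, then $|T|=k$, so every vertex of $U\setminus T$ has degree at most $4\rho m/k=\rho D$.

Applying \eqref{eq-sparse} to $T$ and $G[F]$ gives
\[
e(F\setminus T)\ge16\rho gh-2\rho h\ge8\rho gh .
\]
Repeatedly delete from $G[F\setminus T]$ a vertex of degree less than $8\rho g$. This removes fewer than $8\rho gh$ edges, so a nonempty set $H$ remains.

If $|H|\le\ell$, let $\bu$ list the vertices of $H$. Then $w_0^{\bu}=\mathbf 1_H$, so $H$ is tested, and \eqref{eq-sparse} gives $e(H)\le2\rho|H|$. This contradicts $e(H)\ge4\rho g|H|$.
\end{proof}

\begin{Lemma}\label{lem-spread}
Let $H$ induce minimum degree at least $8\rho g$, where $g\ge1$. Then every tested set $S$ satisfies
\[
\sum_{v\in H}\min\Big(1,\frac{|N(v)\cap S\cap H|}{\rho}\Big)\ge g\,|S\cap H| .
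\]
\end{Lemma}

\begin{proof}
Put $S'=S\cap H$ and $y(v)=|N(v)\cap S'|/\rho$, and let $B=\{v\in H:y(v)\ge1\}$. The degree condition gives $y(H)\ge8g|S'|$. The quantity $\rho\,y(B)$ counts only edges of $G[S'\cup B]$ that meet $S$, and it counts each at most twice. Hence \eqref{eq-sparse} gives $y(B)\le4(|S'|+|B|)$. The sum in the lemma therefore equals
\[
|B|+y(H\setminus B)\ \ge\ \tfrac14\,y(H)-|S'|\ \ge\ (2g-1)|S'|\ \ge\ g|S'| .\qedhere
\]
\end{proof}

\subsection{Growth of the balls}

\begin{Lemma}\label{lem-grow}
Work in the setting of Lemma~\ref{lem-prune}. Let $\bu$ be a seed list of length $q$, and let $0\le j\le J$. Then $\|w_j^{\bu}\|_1\le qD^j$. If in addition $\bu$ consists of distinct vertices of $H$, and either $j=0$ or $qD^{j-1}\le k$, then
\[
w_j^{\bu}(H)\ge qg^j .
\]
\end{Lemma}

\begin{proof}
The first claim holds because $A/\rho$ is symmetric and nonnegative, with row sums at most $D$.

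We prove the second claim by induction on $j$. The case $j=0$ is clear. For $j\ge1$, put $w=w^{\bu}_{j-1}$. Since $D\ge1$, the induction hypothesis applies to $w$. Also $\|w\|_1\le qD^{j-1}\le k$, so $\hat w=w$ and every rounding of $w$ is tested.

Let $S$ be a random rounding of $w$. By \eqref{eq-ball} and the concavity of $\min(1,\cdot)$,
\[
w_j^{\bu}\ \ge\ \min(1,Aw/\rho)\ \ge\ \E\min(1,A\mathbf 1_S/\rho).
\]
Since $H\subset U\setminus T$, we have $(A\mathbf 1_S)(v)\ge|N(v)\cap S\cap H|$ for $v\in H$. Summing over $H$ and using Lemma~\ref{lem-spread}, we get
\[
w_j^{\bu}(H)\ge g\,\E|S\cap H|=g\,w(H)\ge qg^j .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop-step}}

Since $D\ge8$, the integer $i$ exists and is at most $J$. We also have $\ell D^{i-1}\le k$. For $i=1$ this is the inequality $\ell\le k$, and for $i\ge2$ it follows from the minimality of $i$. Thus Lemma~\ref{lem-grow} applies with $j=i$ and every $q\le\ell$. Put
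\[
x=\ell g^i,\qquad b=\lceil x\rceil\le2x,\qquad f=|H|\le h .
\]

\subsubsection{Step 1: the first ball}

Let $\bu$ consist of $\ell$ distinct vertices of $H$. By Lemma~\ref{lem-grow}, $w_i^{\bu}(H)\ge x$. In particular $x\le f$, and some rounding $Z$ of $w_i^{\bu}$ has $|Z\cap H|\ge b$. Choose $P\subset Z\cap H$ with $|P|=b$. For $v\in H$ let $\phi(v)=|N(v)\cap P|$. The minimum degree of $G[H]$ gives
\begin{equation}\label{eq-phi}
\phi(H)\ge8\rho gb .
\end{equation}

\subsubsection{Step 2: the second ball}

Let $\bu'=(u'_1,\dots,u'_\ell)$ consist of independent uniform vertices of $H$, and let $Z'$ be a random rounding of $w_i^{\bu'}$. The matrix $W=\min(1,(A/\rho)^i)$ is symmetric. Its row indexed by $v$ is the vector \eqref{eq-ball} for the one-element list $(v)$. So for $v\in H$, Lemma~\ref{lem-grow} gives $\E\,W(u'_a,v)\ge g^i/f$. Moreover,
\[
w_i^{\bu'}(v)\ \ge\ \min\Big(1,\sum_{a}W(u'_a,v)\Big)\ \ge\ 1-\prod_a\big(1-W(u'_a,v)\big).
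\]
Taking expectations and using $x\le f$, we obtain for every $v\in H$ that
\[
\mathbb P(v\in Z')\ \ge\ 1-(1-g^i/f)^\ell\ \ge\ 1-\exp(-x/f)\ \ge\ \frac{x}{2f}.
\]

\subsubsection{Step 3: edges between the balls}

Form $Q_0$ by keeping each $v\in Z'\cap H$ with probability $x/(2f\,\mathbb P(v\in Z'))$. Then $\mathbb P(v\in Q_0)=x/(2f)$ for every $v\in H$. Hence $\E|Q_0|=x/2$. By \eqref{eq-phi} and the identity $g/h=p/16$,
\[
\E\,\phi(Q_0)\ \ge\ \frac{x}{2h}\cdot8\rho gb\ =\ \frac{\rho pb}{4}\,\E\big(|Q_0|+x/2\big).
\]
Fix an outcome for which $\phi(Q_0)\ge\frac14\rho pb\,(|Q_0|+x/2)$.

Let $Q$ consist of the $\min(b,|Q_0|)$ vertices of $Q_0$ with the largest values of $\phi$. If $|Q_0|\ge b$, then $\phi(Q)\ge\frac{b}{|Q_0|}\phi(Q_0)\ge\rho pb^2/4$. Otherwise $Q=Q_0$ and $\phi(Q)\ge\rho pbx/8$. In both cases $\phi(Q)\ge\rho px^2/8$.

\subsubsection{Conclusion}

Take $U'=Z\cup Z'$, which is a child of $U$, and take $F'=P\cup Q\subset U'\cap H$. Proposition~\ref{prop-round} and Lemma~\ref{lem-grow} give $|U'|\le2\lceil\ell D^i\rceil\le4\ell D^i$. Also $|F'|\le2b\le4x$. The sum $\phi(Q)$ counts each edge of $G[F']$ at most twice, so
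\[
e(F')\ \ge\ \frac{\rho px^2}{16}\ =\ \rho\,\frac{p}{256}\,(4x)^2 .
\]
This is the required admissibility, and \eqref{eq-rec} follows from Definition~\ref{def-adm}. \qed

\subsection{Proof of Theorem~\ref{thm-search}}

Let $F_0$ be a set of at most $k$ vertices that spans at least $\rho\Lambda k$ edges. Then $(V,F_0)$ is $(n,k,\Lambda/k)$-admissible, with
\[
D_0=4\nu/\kappa,\qquad g_0=\Lambda/16\ge1 .
\]
Let $i_t$ be the least positive integer with $D_t^{i_t}>\kappa/16$, and define
\begin{equation}\label{eq-seq}
D_{t+1}=\frac{16D_t^{i_t}}{\kappa},\qquad g_{t+1}=2^{-10-8t}\,\frac{\Lambda}{\kappa}\,g_t^{i_t}.
\end{equation}
Every $D_t$ exceeds $1$, so these sequences are well defined. They are \eqref{eq-rec} with $p=256^{-t}\Lambda/k$. By Proposition~\ref{prop-step}, if $t\le t^*$ and $g_0,\dots,g_{t-1}\ge1$, then some container $U_t$ of depth $t$ belongs to an admissible pair $(U_t,F_t)$ with associated parameters $D_t$ and $g_t$. When also $g_t\ge1$, we write $H_t$ for the set that Lemma~\ref{lem-prune} assigns to this pair.

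\medskip\noindent\textbf{Case (a).} Write $\Lambda=2^\lambda\kappa^{1-\beta}$, so that $\lambda=14+8r+\epsilon\log n$. Lemma~\ref{lem-grow} at the root, with $j=1$ and $q=\ell$, gives $\ell g_0\le|H_0|\le k$. Hence $\kappa\ge g_0\ge256$.

We first show that $i_t\ge2$ for all $t\ge r$. If $D_t>\kappa/16$, then $i_t=1$ and $D_{t+1}\le D_t/\sqrt\kappa$. If this held for all $t\le r$, then $\kappa^{r/2}\ge\nu$ would give $D_r\le4/\kappa$, a contradiction. So $D_t\le\kappa/16$ for some $t\le r$. For such a $t$ we have $i_t\ge2$ and $D_t^{i_t-1}\le\kappa/16$. Thus $D_{t+1}\le D_t\le\kappa/16$, and the property persists.

Now let $a_t=\log(g_t/D_t^\beta)$. From $(\nu/\kappa)^\beta=\kappa^{1-\beta}$ and \eqref{eq-seq},
\[
a_0\ge\lambda-6,\qquad a_{t+1}\ge i_ta_t+\lambda-14-8t .
\]
Since $\lambda\ge14+8r$, we get $a_r\ge\dots\ge a_0\ge\lambda-6$. For $s\ge0$, as long as $a_{r+s}\ge0$, we get $a_{r+s+1}\ge2a_{r+s}-8s$. Equivalently,
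\[
a_{r+s+1}-8(s+2)\ \ge\ 2\big(a_{r+s}-8(s+1)\big).
\]
Since $a_r-8\ge\epsilon\log n$, induction yields $a_{r+s}\ge2^s\epsilon\log n+8(s+1)$ for all $s\ge0$.

In particular $g_t\ge2^{a_t}\ge1$ for every $t$, so the pair $(U_{t^*},F_{t^*})$ exists. The choice of $t^*$ gives $g_{t^*}\ge n$. On the other hand, an admissible pair satisfies $16\rho gh\le e(F)\le hn/2$, so $g\le n/32$. This is a contradiction.

\medskip\noindent\textbf{Case (b).} Here $g_0=32\nu^{1/4}$ and $D_0\ge4\kappa$, so $i_0=1$. By \eqref{eq-seq},
\[
D_1=64\nu/\kappa^2\ge64,\qquad g_1=16\sqrt\nu/\kappa=2\sqrt{D_1}.
\]
Proposition~\ref{prop-step} also gives $H_1\subset F_1\subset H_0$.

Let $j$ be the least nonnegative integer such that $M=D_1^j$ is at least $\kappa^2/\sqrt\nu$. If $j\ge1$, then $D_1^{j-1}<\kappa^2/\sqrt\nu\le\kappa$. In all cases $j\le J$ and
\[
\kappa^2/\sqrt\nu\ \le\ M\ \le\ 64\sqrt\nu .
\]
In the container $U_1$, let $w=w_j^{\bu}$, where $\bu$ consists of $\ell$ distinct vertices of $H_1$. Lemma~\ref{lem-grow} gives $\|w\|_1\le\ell M$ and $w(H_1)\ge\ell\sqrt M$. Therefore
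\[
\hat w(H_0)\ \ge\ \ell\sqrt M\,\min(1,\kappa/M)\ \ge\ \frac{k}{8\nu^{1/4}} .
\]
So some rounding $S$ of $\hat w$ has $|S\cap H_0|\ge k/(8\nu^{1/4})$, and $S$ is tested. Every vertex of $G[H_0]$ has degree at least $8\rho g_0$. Hence the number of edges of $G[H_0]$ that meet $S$ is at least
\[
4\rho g_0\,|S\cap H_0|\ \ge\ 16\rho k\ >\ 2\rho|H_0| .
\]
This contradicts \eqref{eq-sparse} and completes the proof. \qed

\end{document}
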